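# How many rounds does locally private hypothesis selection need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the sample complexity of constant-factor hypothesis selection among $k$ distributions under $\varepsilon$-local differential privacy and $b$-bit communication, for every number of rounds $r\ge2$. For $\varepsilon\le1$, additive error $\alpha$ and constant confidence, it is $\Theta(k\log^{(r)}k/(\alpha^2\varepsilon^2))$, where $\log^{(r)}$ is the $r$-fold iterated logarithm. No near-linear bound was known for any constant number of rounds. For one round, we lower the best known exponent of $k$ from $3/2$ to any number above $1$: approximation factor $4t-1$ needs only $\tilde O(k^{1+1/t})$ samples. The case $t=2$ is a sharp threshold, since every factor below $7$ requires $\Omega(k^2)$ samples.

## 1. Problem and results

Pensia, Asadi, Jog and Loh [PAJL] study testing between two distributions under local privacy and communication constraints. They end by asking whether interaction helps. For two hypotheses, sequential interaction does not help [KPJ], and the optimal private channel can now be computed efficiently [GNCI]. With many hypotheses interaction does help [PAA]. How much of it is needed has been open since Gopi et al. [GKK+].

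### Model

We are given distributions $q_1,\dots,q_k$ on a finite set $\mathcal X$, with $k\ge2$. No bound below depends on $|\mathcal X|$. Each of $n$ users holds an independent sample from an arbitrary unknown distribution $p$. Write $\|\cdot\|$ for the $\ell_1$ norm and $\mathrm{OPT}=\min_i\|q_i-p\|$.

A protocol achieves **factor $C$** if, for every $p$, with probability at least $1-\beta$ it outputs an index $w$ with
$$\|q_w-p\|\le C\cdot\mathrm{OPT}+\alpha .$$
Throughout, $\alpha\in(0,1/4]$ and $\beta\in(0,1/10]$. The sample complexity is the least $n$ that suffices for every list of $k$ hypotheses.

In each of $r$ rounds, users simultaneously send discrete messages. A message may depend on the user's sample, her private coins, and the transcript of earlier rounds. The transcript includes public coins. There are two constraints.

- **Privacy.** Changing one user's sample changes the probability of any set of transcripts by a factor of at most $e^\varepsilon$.
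- **Communication.** Each user sends at most $b\in\{1,2,\dots,\infty\}$ bits in total. Message lengths are determined by the earlier transcript.

Our lower bounds allow a user to speak in every round. In our protocols each user speaks once. Logarithms are natural. Put
$$\kappa=\min\{\varepsilon^2,\varepsilon,b\},\qquad \Lambda_0=k,\qquad \Lambda_{j+1}=\max\{1,\log\Lambda_j\}.$$

### Best previous results

The table gives sample complexities in units of $1/(\alpha^2\varepsilon^2)$, for $\varepsilon\le1$ and constant $\beta$.

| Rounds | Best previous upper bound | This paper |
|---|---|---|
| $1$ | $O(k^2\log k)$, factor 3 (all pairwise tests) | $\Omega(k^2)$ for every factor below 7 |
| $1$ | $\tilde O(k^{3/2})$, factor 13 [KPRW] | $O(t^2k^{1+1/t}\log k)$, factor $4t-1$ |
| $2$ | $\tilde O(k^{9/8})$, factor 39 [KPRW] | $\Theta(k\log\log k)$, constant factor |
| $r\ge2$ | $\tilde O(k^{1+1/(3^r-1)})$, factor 39 [KPRW] | $\Theta(k\Lambda_r)$, constant factor |
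| enough for $O(k)$ samples | $O(\log\log k)$ rounds, factor 9 [PAA] | $\log^*k\pm O(1)$ rounds are necessary and sufficient |

The known lower bounds were $\Omega(k)$ in general and $\Omega(k\log k)$ for one round [DR, GKK+]. When $p$ is promised to be one of the hypotheses, [GKK+] gave a one-round protocol with $\tilde O(k/(\alpha^4\varepsilon^2))$ samples.

### New results

**Theorem 1 (the round–sample tradeoff).** For all $\varepsilon>0$, $b\ge1$, $r\ge2$ and $C\ge606$, the sample complexity of achieving factor $C$ in $r$ rounds is
$$\Theta\left(\frac1{\alpha^2}\left[\frac{k\,\big(\Lambda_r+\log(1/\beta)\big)}{\kappa}+\log\frac k\beta\right]\right),\tag{1}$$
with universal constants. The lower bound also holds for $r=1$, and it holds even if $p$ is promised to be one of the hypotheses.

The constant 606 has not been optimized.

**Theorem 2 (one round).** For every integer $t\ge1$, factor $4t-1$ is achievable in one round with
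$$O\left(\frac{t^2}{\alpha^2}\Big(1+\frac{k^{1+1/t}}{\kappa}\Big)\log\frac k\beta\right)$$
samples. In particular, every exponent above $1$ is achievable with a constant factor, and $\tilde O(k)$ samples give factor $O(\log k)$.

**Theorem 3 (the threshold is 7).** Let $1\le C<7$, $\theta=(7-C)/36$, $\varepsilon\le1$ and $\alpha\le\theta^3$. Achieving factor $C$ in one round requires at least $\theta^4\lfloor k/2\rfloor^2/(9\alpha^2\varepsilon^2)$ samples.

**Theorem 4 (simple hypotheses).** If $\varepsilon\le1$ and $p$ is promised to be one of the hypotheses, then one round and $O(k\log(k/\beta)/(\alpha^2\varepsilon^2))$ samples suffice. In this setting (1) is therefore the sample complexity for every $r\ge1$.

One case is not settled. For one round and a fixed factor $C\ge7$, a gap remains between $k\log k$ and the bound of Theorem 2.

**Sources of ideas.** Reducing selection to a small separating family of queries is due to [KPRW], building on minimum distance estimation [DL]. Lemma 6 adapts the greedy spanner of [ADD+], with the edge order reversed. Iterated-logarithm elimination schedules and matching round lower bounds are known for best-arm identification [AAAK]. The main new tool is Lemma 7, which reduces selection among arbitrary distributions to a problem of that kind without spending a round.

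## 2. Estimating queries

A **query** is a function $f:\mathcal X\to[-1,1]$, and $\langle f,\nu\rangle=\sum_xf(x)\nu(x)$. The **Scheffé query** $f_{uv}=\operatorname{sign}(q_u-q_v)$ satisfies $\langle f_{uv},q_u-q_v\rangle=\|q_u-q_v\|$. For a set $F$ of queries, define the pseudometric
$$\rho_F(\nu,\nu')=\max_{f\in F}|\langle f,\nu-\nu'\rangle|\le\|\nu-\nu'\|,\qquad\rho_\emptyset=0 .$$

**Lemma 5 (standard).** Let $\tau\in(0,2]$ and $\delta\in(0,1/2]$. Given $m\ge1$ queries, one round with $O((1+m/\kappa)\tau^{-2}\log(1/\delta))$ users yields estimates $\hat f$ such that $\Pr[|\hat f-\langle f,p\rangle|>\tau]\le\delta$ for each query $f$.

*Proof.* Let $\varepsilon_0=\min\{\varepsilon,1\}$ and $c=\tanh(\varepsilon_0/2)\ge\varepsilon_0/3$. A user with sample $x$ answers $f$ by sending a random sign with mean $cf(x)$. This is $\varepsilon_0$-private, because $(1+c)/(1-c)=e^{\varepsilon_0}$.

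One user can therefore answer $\max\{1,\lfloor\kappa\rfloor\}$ queries within both budgets. Split the queries into groups of at most that size, and assign $N=\lceil2\log(2/\delta)/(c\tau)^2\rceil$ users to each group. Let $\hat f$ be the average answer to $f$ divided by $c$, and apply Hoeffding's inequality. ∎

Estimates of different queries may be dependent. Our applications of Lemma 5 do not need independence.

## 3. One-round protocols

**Lemma 6.** For any $k$ distributions and any integer $t\ge1$, there is a set $F$ of at most $2k^{1+1/t}$ Scheffé queries such that
$$\|q_u-q_v\|\le(2t-1)\,\rho_F(q_u,q_v)\qquad\text{for all }u,v.\tag{2}$$

*Proof.* Start with $F=\emptyset$ and an empty graph on $[k]$. Go through the pairs in order of **nonincreasing** distance. If the current pair $\{u,v\}$ violates (2), add $f_{uv}$ to $F$ and the edge $uv$ to the graph. At the end, (2) holds for all pairs.

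Suppose the graph has a cycle of length at most $2t$. Let $uv$ be the first edge of the cycle to be added, and put $d=\|q_u-q_v\|$. Every other edge $xy$ of the cycle violated (2) when $f_{uv}$ was already in $F$. Hence
$$|\langle f_{uv},q_x-q_y\rangle|<\frac{\|q_x-q_y\|}{2t-1}\le\frac d{2t-1}.$$
There are at most $2t-1$ such edges, and they form a path from $u$ to $v$. Summing along it gives $d=\langle f_{uv},q_u-q_v\rangle<d$, a contradiction.

If the graph had more than $k(k^{1/t}+1)$ edges, repeatedly deleting vertices of low degree would leave a nonempty subgraph of minimum degree greater than $k^{1/t}+1$. There is no cycle of length at most $2t$, so the paths of length $t$ from one vertex of this subgraph have distinct endpoints. There would be more than $k$ of them, which is impossible. ∎

**Proof of Theorem 2.** Use Lemma 5 to estimate all queries in $F$ within $\tau=\alpha/(4t)$, with total failure probability $\beta$. Output the $w$ minimizing $\max_{f\in F}|\langle f,q_w\rangle-\hat f|$.

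For a best hypothesis $i$, this maximum is at most $\mathrm{OPT}+\tau$. So $\rho_F(q_w,q_i)\le2(\mathrm{OPT}+\tau)$, and (2) gives
$$\|q_w-p\|\le\mathrm{OPT}+(4t-2)(\mathrm{OPT}+\tau)\le(4t-1)\mathrm{OPT}+\alpha.\qquad∎$$

**Proof of Theorem 4.** We use the classical exchange argument for D-optimal designs; compare the volumetric spanners of [HK].

Map each query $f$ to $y(f)=(\langle f,q_i\rangle)_{i\le k}$. These vectors form a compact set. Work in their linear span, which has dimension $k'\le k$. Choose $2k$ queries $f_j$ whose vectors $y_j$ maximize the determinant of $A=\sum_jy_jy_j^\top$ on this span. The maximum is positive.

For any query $f$, put $y=y(f)$, $c_j=y_j^\top A^{-1}y$ and $h=y^\top A^{-1}y$. Then $y=\sum_jc_jy_j$ and $\sum_jc_j^2=h$. Replacing $y_j$ by $y$ multiplies the determinant by
$$(1+h)(1-y_j^\top A^{-1}y_j)+c_j^2,$$
and this is at most $1$ by maximality. Summing over $j$ gives $(1+h)(2k-k')+h\le2k$, so $h\le1$.

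Since $p$ is one of the hypotheses, $\langle f,p\rangle=\sum_jc_j\langle f_j,p\rangle$. Give each $f_j$ its own $N$ users, who send one sign each as in Lemma 5. Because $\sum_j c_j^2\le1$, Hoeffding's inequality shows that $\sum_jc_j\hat f_j$ misses $\langle f,p\rangle$ by more than $\alpha/2$ with probability at most $2\exp(-N\alpha^2\tanh^2(\varepsilon/2)/8)$.

So $N=O(\log(k/\beta)/(\alpha^2\varepsilon^2))$ suffices to estimate all $\binom k2$ Scheffé queries within $\alpha/2$. The minimum distance rule of the previous proof then has error at most $\alpha$. ∎

## 4. One query per hypothesis

The next lemma gives each hypothesis a single query of its own. Together with a small shared set of queries, it separates that hypothesis from almost all later hypotheses that are far from it.

**Lemma 7.** Let $s>0$ and let $D\ge1$ be an integer. There exist an ordering of the hypotheses, queries $g_1,\dots,g_k$, and a set $F$ of at most $8k^2/D^2$ queries with the following property. Define the **score**
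$$S_u(\nu)=\max\{\rho_F(q_u,\nu),\ \langle g_u,q_u-\nu\rangle\}.$$
Then for every $u$, the set of exceptions
$$\mathrm{Ex}(u)=\{v>u:\ \|q_u-q_v\|>6s,\ \ S_u(q_v)\le s\}$$
has fewer than $D$ elements.

*Proof.* Maintain a set $F$, initially empty, and a set $V$ of hypotheses not yet placed in the ordering, initially all of them. Let $G$ be the graph on $V$ in which $u$ and $v$ are adjacent if $\|q_u-q_v\|>6s$ and $\rho_F(q_u,q_v)\le s$.

Let $K_u$ be the set of mixtures $\sum_v\mu(v)q_v$, where $\mu$ is a probability distribution on the neighbours of $u$ with all $\mu(v)\le1/D$. This set is convex and compact. It is empty exactly when $u$ has fewer than $D$ neighbours. While $V\ne\emptyset$, one of two cases applies.

*Case 1: for some $u\in V$, no element of $K_u$ is within distance $s$ of $q_u$.*

If $K_u$ is empty, put $g_u=0$. Otherwise the minimax theorem gives a query $g_u$ with $\langle g_u,q_u-\nu\rangle>s$ for all $\nu\in K_u$. In both situations, fewer than $D$ neighbours $v$ satisfy $\langle g_u,q_u-q_v\rangle\le s$, since the uniform mixture of $D$ such neighbours would lie in $K_u$.

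Place $u$ next in the ordering and delete it from $V$. The set $F$ only grows afterwards, so at the end $|\mathrm{Ex}(u)|<D$.

*Case 2: every $u\in V$ has a mixture in $K_u$, with weights $\mu_u$, within distance $s$ of $q_u$.*

Then $G$ has an edge. Choose the edge $uv$ with the largest length $d=\|q_u-q_v\|$, and note that $d>6s$. Draw $u'\sim\mu_u$ and $v'\sim\mu_v$ independently, and put $Y=\langle f_{uv},q_{u'}-q_{v'}\rangle$.

The two mixtures are within $s$ of $q_u$ and $q_v$, so $\mathbb EY\ge d-2s$. Since $u'u$, $uv$ and $vv'$ are edges of $G$, we always have
$$Y\le3d\qquad\text{and}\qquad\rho_F(q_{u'},q_{v'})\le3s .$$
It follows that
$$\Pr[Y>3s]\ge\frac{d-5s}{3d-3s}\ge\frac1{15}.$$

Each ordered pair $(u',v')$ has probability at most $1/D^2$, so at least $D^2/15$ pairs in the support have $Y>3s$. They are distinct as unordered pairs, because swapping $u'$ and $v'$ changes the sign of $Y$. Add $f_{uv}$ to $F$. The number of unordered pairs at $\rho_F$-distance at most $3s$ drops by at least $D^2/15$.

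That number is initially less than $k^2/2$ and never increases. So Case 2 occurs at most $7.5k^2/D^2$ times. Case 1 occurs $k$ times, and the construction terminates. ∎

Three properties of scores follow from the definition:

- $S_u(q_u)=0$.
- $|S_u(\nu)-S_u(\nu')|\le\|\nu-\nu'\|$.
- If the queries in $F\cup\{g_u\}$ are estimated within $\tau$, then the plug-in estimate of $S_u(p)$ is within $\tau$.

## 5. The upper bound in Theorem 1

We first treat the case where an upper bound on $\mathrm{OPT}$ is known.

**Proposition 8.** Let $r\ge2$ and $\tau\in(0,2]$. There is an $r$-round protocol whose number of users is at most a constant times the expression in (1), with $\tau$ in place of $\alpha$, and which has the following guarantee. If $\mathrm{OPT}\le\tau$, then with probability at least $1-\beta$ its output is within $101\tau$ of $p$.

### Parameters

Apply Lemma 7 with $s=8\tau$ and $D=\lceil k^{2/3}\rceil$, so that $|F|\le8k^{2/3}$. Number the hypotheses in the resulting order. Put
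$$\lambda=\log(8/\beta),\qquad M=\lceil\Lambda_1\rceil,\qquad a_1=\Lambda_r,\qquad a_{j+1}=e^{a_j}.$$
Let $R$ be the first index with $a_R\ge\Lambda_2$. Since $e^{\Lambda_{j+1}}\ge\Lambda_j$, we have $R\le r-1$. Also $a_j\ge j$ and $a_{j+1}\ge2a_j$. For $j\le R$ put
$$\delta_j=\tfrac\beta8e^{-3a_j},\qquad m_j=M+ke^{-2a_j}.$$

All estimates come from Lemma 5, with accuracy $\tau$ and fresh users. An estimate is **accurate** if its error is at most $\tau$. To estimate a set of queries **reliably** means that all its estimates are accurate with probability at least $1-\beta/8$.

### The protocol

**Round 1.** Choose a uniformly random set $Z\subseteq[k]$ of size $\min\{k,\lceil k\lambda/M\rceil\}$. Estimate $F\cup\{g_u:u\in Z\}$ reliably. Let the **pivot** $z$ be the first element of $Z$ with estimated score at most $6\tau$. If there is none, put $z=k+1$.

In the same round, separately estimate each of $g_1,\dots,g_k$ with failure probability $\delta_1$. Form estimated scores from these and the reliable estimates of $F$. Let $L_1$ be the set of $u<z$ whose estimated score is at most $2\tau$.

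**Rounds $j=2,\dots,R$.** For each $u\in L_{j-1}$, estimate $g_u$ again with failure probability $\delta_j$. Let $L_j$ consist of those $u\in L_{j-1}$ whose new estimated score is at most $2\tau$.

If $|L_j|>m_j$ for some $j\in\{1,\dots,R\}$, stop and output any hypothesis.

**Round $R+1$.** Let $W=\{z\}\cup\mathrm{Ex}(z)$ if $z\le k$, and $W=\emptyset$ otherwise. Define
$$\mathrm{In}(v)=\{u<z:\ S_u(q_v)\le4\tau\},\qquad A=\{v\in L_R\cup W:\ |\mathrm{In}(v)|<M\}.$$
Reliably estimate the set $H$ consisting of:

1. the queries in $F$, and $g_u$ for $u\in L_R$;
2. $f_{uv}$ for $v\in A$ and $u\in\mathrm{In}(v)$;
3. $f_{zv}$ for $v\in A$, if $z\le k$;
4. the queries that Lemma 6 gives for the hypotheses in $W$, with $t=3$.

Say that $w\in A$ **passes** if $|\langle f,q_w\rangle-\hat f|\le2\tau$ for all $f\in H$. Output any passing $w$. If there is none, output $\min\{z,k\}$.

### Correctness

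Fix $i$ with $\|q_i-p\|\le\tau$, so that $S_i(p)\le\tau$. Call $u$ **low** if $S_u(p)\le5\tau$. The set of low indices does not depend on the protocol's randomness. Consider three events.

- **(a)** All reliable estimates are accurate. This fails with probability at most $\beta/4$.
- **(b)** If there are at least $M$ low indices, then $Z$ contains one of the first $M$ of them. This fails with probability at most $(1-|Z|/k)^M\le e^{-\lambda}=\beta/8$.
- **(c)** In each round $j\le R$, at most $ke^{-2a_j}$ of the estimates made with failure probability $\delta_j$ are inaccurate, and the estimate of $g_i$ is not among them. By Markov's inequality, this fails with probability at most $\sum_j(\frac\beta8e^{-a_j}+\delta_j)\le\beta/4$.

Assume all three hold. Every low element of $Z$ has reliably estimated score at most $6\tau$. So (b) implies:
$$\text{fewer than }M\text{ low indices precede }z.\tag{3}$$

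An element of $L_j$ whose round-$j$ estimate is accurate is low and precedes $z$. Hence $|L_j|\le m_j$, and the protocol does not stop early. By (c), if $i<z$ then $i\in L_R$.

Every $u\in\mathrm{In}(i)$ has $S_u(p)\le4\tau+\tau$, so it is low. By (3), $|\mathrm{In}(i)|<M$. Therefore $i\in A$ whenever $i\in L_R\cup W$.

*Suppose $i\in A$.* Then $i$ passes, so the output $w$ also passes, and $\rho_H(q_w,q_i)\le4\tau$. If $w\neq i$, write $\{w,i\}=\{u,v\}$ with $u<v$.

- If $u<z$, then $u\in L_R$, so $F\cup\{g_u\}\subseteq H$. This gives $S_u(q_v)\le4\tau$, that is, $u\in\mathrm{In}(v)$. Hence $f_{uv}\in H$ and $\|q_u-q_v\|\le4\tau$.
- If $u\ge z$, then $u,v\in W$, and Lemma 6 gives $\|q_u-q_v\|\le5\cdot4\tau$.

In all cases $\|q_w-p\|\le21\tau$.

*Suppose $i\notin A$.* Then $i\notin L_R\cup W$, so $z<i$ and $i\notin\mathrm{Ex}(z)$. The pivot satisfies $S_z(p)\le7\tau$, and hence $S_z(q_i)\le8\tau=s$. The definition of $\mathrm{Ex}(z)$ now forces $\|q_z-q_i\|\le6s=48\tau$. So $\|q_z-p\|\le49\tau$.

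If the output is $z$, we are done. Otherwise the output $w$ passes and $f_{zw}\in H$. Then
$$\|q_z-q_w\|=\langle f_{zw},q_z-p\rangle+\langle f_{zw},p-q_w\rangle\le49\tau+3\tau,$$
so $\|q_w-p\|\le101\tau$.

### Number of users

We omit the common factor $\tau^{-2}$. All the following bounds are deterministic, so the number of users in each round can be fixed in advance.

*Reliable estimates.* Since $e^{a_R}\ge\Lambda_1\ge M/2$, we have $m_R\le M+4k/M^2$. Therefore
$$|H|\le8k^{2/3}+(m_R+D)(M+1)+2D^{4/3}=O(k/M).$$
Also $|Z|(\lambda+M)\le2k\lambda+M$. Reliable estimation of $m=O(k)$ queries costs $O((1+m/\kappa)(\lambda+M))$. The two reliable batches together thus cost $O(k\lambda/\kappa+\lambda+M)$.

*The remaining estimates in round 1* cost $O((1+k/\kappa)(\lambda+\Lambda_r))$.

*Rounds $2,\dots,R$.* Here $m_{j-1}=M+k/a_j^2$ and $a_j\le M$. The $a_j$ grow at least geometrically, and $R\le\lceil\Lambda_2\rceil$. So these rounds cost
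$$O\Big(\sum_{j=2}^R\Big(1+\frac{M+k/a_j^2}\kappa\Big)(\lambda+a_j)\Big)=O\big(R\lambda+M+k\lambda/\kappa\big).$$

If $\kappa\le k/\Lambda_2$, then $R\lambda=O(k\lambda/\kappa)$ and the total is as claimed. If $\kappa>k/\Lambda_2$, run the protocol with $r=2$ instead. Then $R=1$, and the only additional term is $k\Lambda_2/\kappa\le\Lambda_2^2=O(\log k)$. This proves Proposition 8. ∎

### Removing the bound on OPT

We use Lepski's method [Lep]. Let $\tau_j=2^j\alpha/303$, and let $J$ be the first index with $\tau_J\ge2$. For $0\le j<J$, run Proposition 8 at scale $\tau_j$ with failure probability $\beta2^{-j-1}$. These runs take place in parallel on disjoint sets of users. Let $h_j$ be the distribution selected at scale $\tau_j$, and let $h_J$ be any hypothesis. Since $\sum_j(j+1)4^{-j}<\infty$, the total number of users is bounded as in (1).

Let $j^*$ be the first index with $\tau_{j^*}\ge\mathrm{OPT}$. With probability at least $1-\beta$, we have $\|h_j-p\|\le101\tau_j$ for all $j\ge j^*$.

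Output $h_{\hat\jmath}$, where $\hat\jmath$ is the least $j$ such that $\|h_j-h_l\|\le202\tau_l$ for all $l\ge j$. The index $j^*$ has this property, so $\hat\jmath\le j^*$ and
$$\|h_{\hat\jmath}-p\|\le303\,\tau_{j^*}\le\max\{\alpha,\ 606\,\mathrm{OPT}\}.\qquad∎$$

## 6. The lower bound in Theorem 1

We use the sparse-mean family, as in [DR, GKK+]. Let $\mathcal X=\{\pm1\}^k$, $\omega=2\alpha\le1/2$, and
$$q_i(x)=2^{-k}(1+\omega x_i).$$
Distinct hypotheses are at distance $\omega>\alpha$. So when $p=q_i$, the output $w$ must equal $i$ with probability at least $1-\beta$, whatever the factor $C$.

Let $P_i$ be the law of the transcript when $p=q_i$, and $P_0$ its law when $p$ is uniform. Write $\mathbb E_i$ and $\mathbb E_0$ for expectations in these experiments. Let $\Pi_j$ be the transcript after $j$ rounds and $X^\ell$ the sample of user $\ell$. Define
$$m_{\ell ij}=\mathbb E_0[X_i^\ell\mid\Pi_j].$$
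Under $P_0$, this is a martingale in $j$ starting at $0$.

The probability of a transcript, given the users' samples and private coins, is a product with one factor per user. Hence the users remain independent given $\Pi_j$. Moreover, $m_{\ell ij}$ depends only on $\Pi_{j-1}$ and the message of user $\ell$ in round $j$. In particular, the likelihood ratio of $\Pi_j$ under $P_i$ against $P_0$ is
$$\Phi_{ij}=\prod_{\ell=1}^n(1+\omega m_{\ell ij}).$$

**The information budget.** When $p$ is uniform, $I(X^\ell;\Pi_r)\le2\kappa$. This follows from two bounds.

- Privacy keeps the likelihood ratio of $\Pi_r$ given $X^\ell$, against its marginal law, within $[e^{-\varepsilon},e^\varepsilon]$. So the information is at most $\min\{\varepsilon,\varepsilon(e^\varepsilon-1)\}$.
- Given all coins and all other samples, which are independent of $X^\ell$, at most $2^b$ transcripts are possible. So the information is at most $b\log2$.

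Pinsker's inequality and the independence of the coordinates give
$$\sum_i\mathbb E_0m_{\ell ir}^2\le2\sum_iI(X^\ell_i;\Pi_r)\le2I(X^\ell;\Pi_r)\le4\kappa.$$
This sum is also at most $k$. Setting $B=4n\omega^2\min\{4\kappa/k,1\}$, we obtain
$$\frac1k\sum_{i,\ell}4\omega^2\,\mathbb E_0m_{\ell ir}^2\le B.\tag{4}$$

**Step 1: $B\ge\frac23\log(1/\beta)$.** For $|y|\le1/2$ we have $-\log(1+y)\le-y+y^2$. By (4), the average over $i$ of $\mathrm{KL}(P_0\|P_i)$ is therefore at most $B/4$. Data processing gives
$$\mathrm{KL}(P_0\|P_i)\ge P_0(w\ne i)\log(1/\beta)-\log2 .$$
Averaging over $i$ and using $\beta\le1/10$, we get
$$B/4\ge\tfrac12\log(1/\beta)-\log2\ge\tfrac16\log(1/\beta).$$
In particular $B\ge1$.

**Step 2: $n\omega^2\ge\log(0.81k)$.** The likelihood ratio of the raw samples has second moment $(1+\omega^2)^n$, so $\mathbb E_0\Phi_{ir}^2\le e^{n\omega^2}$. By Cauchy–Schwarz,
$$0.81\le P_i(w=i)^2\le e^{n\omega^2}P_0(w=i).$$
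Sum over $i$.

**Step 3: $B\ge\Lambda_r/32$.** Define
$$I_{ij}=4\omega^2\sum_\ell\mathbb E_0\big[(m_{\ell ij}-m_{\ell i,j-1})^2\mid\Pi_{j-1}\big].$$
This quantity is determined before round $j$. By (4) and the orthogonality of martingale increments, $\frac1k\sum_i\mathbb E_0I_{ij}\le B$. Conditional independence of the users and the bound $1+\omega m_{\ell i,j-1}\ge1/2$ give
$$\mathbb E_i\Big[\frac{\Phi_{ij}}{\Phi_{i,j-1}}\,\Big|\,\Pi_{j-1}\Big]=\mathbb E_0\Big[\Big(\frac{\Phi_{ij}}{\Phi_{i,j-1}}\Big)^2\,\Big|\,\Pi_{j-1}\Big]\le e^{I_{ij}}.\tag{5}$$

Let $\bar P$ describe the experiment in which $i$ is uniform on $[k]$ and the transcript is drawn from $P_i$. Put $\gamma_j=2^{-j}/8$ and $T_0=1$, and define
$$x_{j-1}=BT_{j-1}/\gamma_j,\qquad T_j=T_{j-1}e^{x_{j-1}}/\gamma_j .$$
If $\Phi_{i,j-1}\le T_{j-1}$ and $\Phi_{ij}>T_j$, then one of the following events occurs.

- $\Phi_{i,j-1}\le T_{j-1}$ and $I_{ij}>x_{j-1}$. This event depends only on $i$ and $\Pi_{j-1}$. Changing measure to $P_0$ and applying Markov's inequality bounds its $\bar P$-probability by $T_{j-1}B/x_{j-1}=\gamma_j$.
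- $\Phi_{ij}/\Phi_{i,j-1}>e^{I_{ij}}/\gamma_j$. By (5) and Markov's inequality, its $\bar P$-probability is at most $\gamma_j$.

Hence $\bar P(\Phi_{ir}>T_r)\le2\sum_j\gamma_j\le1/4$. Another change of measure gives $\bar P(w=i,\ \Phi_{ir}\le T_r)\le T_r/k$. Since $\bar P(w=i)\ge0.9$, we conclude that $k\le2T_r\le2x_r$.

Now $x_0=16B\ge16$, and $1/\gamma_{j+1}\le2x_{j-1}$. Therefore
$$2x_j=\frac{2x_{j-1}e^{x_{j-1}}}{\gamma_{j+1}}\le4x_{j-1}^2e^{x_{j-1}}\le e^{2x_{j-1}}.$$
Starting from $k\le2x_r$ and taking logarithms $r$ times gives $\Lambda_r\le2x_0=32B$.

Step 1 gives $n=\Omega((k/\kappa+1)\log(1/\beta)/\alpha^2)$. Step 2 gives $n=\Omega(\log k/\alpha^2)$. Step 3 gives $n=\Omega(k\Lambda_r/(\kappa\alpha^2))$. Together they prove the lower bound in (1). ∎

## 7. Proof of Theorem 3

The construction rests on the identity
$$(\xi+\eta-1)-\xi\eta=-(\xi-1)(\eta-1).\tag{6}$$
Take $\xi$ and $\eta$ to be independent, nonnegative, of mean one, and rarely nonzero. Then $\xi+\eta-1$ has $L_1$ norm close to $3$, while $\xi\eta$ has norm $1$. So a perturbation of relative size about $1/3$ turns a difference of hypotheses into a product of centred variables. These products are orthogonal across the $\Theta(k^2)$ pairs.

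**Construction.** Let $m=\lfloor k/2\rfloor$. Let $\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_m$ be independent, each equal to $1/\theta$ with probability $\theta$ and to $0$ otherwise. Let $\sigma$ be an independent uniform sign, and let $\mu$ be the joint law of all these variables. Put $\omega=\alpha/\theta\le\theta^2$.

The hypotheses are
$$q_u=\big(1+\omega\sigma\xi_u\big)\mu,\qquad q'_v=\big(1+\omega\sigma(1-\eta_v)\big)\mu\qquad(u,v\in[m]),$$
with one of them repeated if $k$ is odd. The unknown distribution will be one of
$$p_{uv}=\big(1+\omega\sigma(\xi_u-\tfrac12\xi_u\eta_v)\big)\mu,\qquad p'_{uv}=\big(1+\omega\sigma(1-\eta_v+\tfrac12\xi_u\eta_v)\big)\mu .$$
All of these are probability distributions, because $\sigma$ is centred and each function multiplying $\omega\sigma$ is at most $\theta^{-2}$ in absolute value.

**A correct protocol distinguishes $p_{uv}$ from $p'_{uv}$.** We have $\|p_{uv}-q_u\|=\|p'_{uv}-q'_v\|=\omega/2$. For every $w\in[m]$,
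$$\|p_{uv}-q'_w\|=\omega\,\mathbb E\big|\xi_u+\eta_w-1-\tfrac12\xi_u\eta_v\big|.$$

If $w=v$, sum over the four values of $(\xi_u,\eta_v)$. The expectation is at least $3(1-\theta)^2+\frac12-2\theta$.

If $w\ne v$, consider three disjoint events.

- The event $\xi_u=0$ contributes $2(1-\theta)^2$.
- The event $\xi_u\neq0$, $\eta_w=\eta_v=0$ contributes $(1-\theta)^3$.
- The event $\xi_u\ne0$, $\eta_w=0$, $\eta_v\ne0$ contributes at least $(1-\theta)(\frac12-\theta)$.

In both cases the expectation is at least $\frac72-9\theta$. Since $C/2=\frac72-18\theta$ and $\alpha=\theta\omega$,
$$\|p_{uv}-q'_w\|\ge(\tfrac72-9\theta)\,\omega>C\omega/2+\alpha .$$
Exchanging the roles of $\xi$ and $\eta$ gives the same bound for $\|p'_{uv}-q_w\|$.

A correct output is therefore an unprimed hypothesis under $p_{uv}$ and a primed one under $p'_{uv}$. The two transcript laws have total variation distance at least $0.8$. By Pinsker's inequality, their KL divergence is at least $1$, for every pair $(u,v)$.

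**One message says little about a typical pair.** By (6), $p'_{uv}-p_{uv}=\omega\psi_{uv}\mu$, where
$$\psi_{uv}=\sigma(\xi_u-1)(\eta_v-1).$$
These $m^2$ functions have mean zero and are orthogonal in $L_2(\mu)$. Their squared norms are at most $\theta^{-2}$.

Condition on the public coins, and let $T$ be the channel of one user. For each possible message $y$, put $h_y(x)=T(y\mid x)/(T\mu)(y)$. Privacy gives $h_y\in[e^{-\varepsilon},e^\varepsilon]$. Bounding KL by $\chi^2$ and applying Bessel's inequality to $h_y-1$, we get
$$\begin{aligned}\sum_{u,v}\mathrm{KL}(Tp_{uv}\|Tp'_{uv})&\le e^\varepsilon\omega^2\sum_y(T\mu)(y)\sum_{u,v}\big(\mathbb E_\mu[(h_y-1)\psi_{uv}]\big)^2\\&\le e^\varepsilon(e^\varepsilon-1)^2\,\omega^2/\theta^2\\&\le9\varepsilon^2\omega^2/\theta^2 .\end{aligned}$$

In a one-round protocol the messages are independent given the public coins, so KL divergences add over users. Summing over users and averaging over the coins gives
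$$m^2\le9n\varepsilon^2\omega^2/\theta^2=9n\varepsilon^2\alpha^2/\theta^4.\qquad∎$$
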